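\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\T{\mathcal{T}}
\def\acal{\mathcal{A}}
\def\ccal{\mathcal{C}}
\def\wcal{\mathcal{W}}
\def\bfT{\mathbf{T}}
\def\bfW{\mathbf{W}}
\def\sR{\mathsf{R}}
\def\sM{\mathsf{M}}
\def\sK{\mathsf{K}}
\def\sD{\mathsf{D}}
\def\wt{\widetilde}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Quiver Hecke relations in Coulomb branches\\ from a period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

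\begin{document}
\maketitle

\begin{abstract}
A theorem of Aganagic, Danilenko, Li, Shende and Zhou embeds the cylindrical KLRW category of a quiver in the Fukaya--Seidel category of its multiplicative Coulomb branch, whenever the latter is smooth. We give a short proof. If the Lagrangians are wrapped along logarithmic spirals, the relevant holomorphic triangles solve a linear boundary value problem, and the count behind the nil-Hecke relation reduces to two linear equations in three positive integrals. The argument includes signs and works over the integers.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a quiver $\Gamma$ without loops or multiple edges, a dimension vector $\vec d$, and finitely many red points $a\in\C^*$ with distinct arguments, each labelled by a vertex. The cylindrical KLRW category \cite{KL1,Rouquier,Webster} is the following $\Z[\hbar,\eta]$-linear category $\ccal$.
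\begin{itemize}
\item An object $\theta$ is a configuration of distinct black points on the circle, $d_i$ of them with label $i$, avoiding the arguments of the red points.
\item Morphisms are spanned by isotopy classes of generic strand diagrams on the cylinder, read upwards. Red strands are vertical. Black strands may carry dots, and $x_\alpha$ denotes a dot on the strand $\alpha$.
\item Two black strands with the same label form a \emph{root pair}. Black strands $\alpha,\beta$ form a \emph{matter pair}, written $\beta\to\alpha$, if an arrow leads from the label of $\beta$ to that of $\alpha$. A black and a red strand with the same label also form a matter pair.
\item Dots slide through crossings, bigons can be removed, and strands can be moved past crossings, with the four exceptions below.
\end{itemize}
\begin{enumerate}[(K1)]
\item The bigon of a root pair is $0$.
\item The bigon of $\beta\to\alpha$ is $\eta(x_\alpha-x_\beta)$. The bigon of $\alpha$ with a red strand of the same label is $\eta x_\alpha$.
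\item If $\partial$ is the crossing of a root pair, with left and right dots $x_1,x_2$, then $\partial x_1-x_2\partial=x_1\partial-\partial x_2=\hbar$.
\item Suppose the outer two of three strands form a root pair, and each forms a matter pair with the middle one. The diagram in which the middle strand passes to the left of their crossing, minus the one in which it passes to the right, is $\pm\hbar\eta$. The sign is negative exactly when the arrow points from the outer label to the middle one.
\end{enumerate}

\subsection{The Coulomb branch and its Lagrangians}

Let $Y=\mathcal M^\times(\Gamma,\vec d)$ be the multiplicative Coulomb branch \cite{BFN} of the unframed quiver. It is an affine variety with a map
\[
\mu:Y\to\bfT/\bfW=\prod_i\Sym^{d_i}\C^*.
\]
We index the coordinates $y_\alpha$ of the torus $\bfT$ like the black strands. The \emph{root divisor} $H_R$ and the \emph{matter divisor} $H_M$ are the loci in $\bfT/\bfW$ where a root pair, respectively a matter pair, coincides. Their preimages in $Y$ get the same names. Away from them there are fiber coordinates $u_\alpha\in\C^*$, recalled in \eqref{eq:u}. The superpotential and the Lagrangians are
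\[
\wcal=\sum_\alpha u_\alpha,\qquad \T_\theta=\{\arg y_\alpha=\theta_\alpha,\ \arg u_\alpha=0\}.
\]

\subsection{Fukaya category calculations}

A disk meeting $H_R$ and $H_M$ with multiplicities $r$ and $m$ is counted with weight $\hbar^r\eta^m$. The following was predicted in \cite{Aganagic} and is the main theorem of \cite{ADLSZ}.

\begin{theorem}\label{main}
If $Y$ is smooth, there is a fully faithful functor $\ccal\to\Fuk(Y,\wcal)$ taking $\theta$ to $\T_\theta$.
\end{theorem}

We take the definition of $\Fuk(Y,\wcal)$ from \cite{ADLSZ}, including its prescription for wrapping, and recall it in Section~\ref{s:setup}. We add nothing to these foundations, and we use none of the computations of that paper.

The main difficulty is (K3), which counts triangles meeting $H_R$ once. Such a triangle is described by two functions, $\log y$ and $\log u$, on a double cover of the domain with one branch point $z_0$. For spiral wrappings their boundary conditions are linear, so they split into even and odd parts. The even parts always exist. Each odd part exists precisely when one linear equation holds among three positive integrals $n_j(z_0)$. The \emph{period map} $z_0\mapsto[n_0:n_1:n_2]$ is a diffeomorphism onto an open simplex, because a quadratic has at most two roots. So the count asks whether two lines meet inside that simplex.

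The same linear problem gives (K2). All other relations follow from gradings and associativity.

\begin{remark}
From \cite{ADLSZ} we keep the labelling of generators by diagrams, the use of crossing numbers and gradings to restrict products, and the idea of deducing (K4) from the other relations. We also keep the description of disks by branched covers, which goes back to \cite{Lipshitz}; Lemma~\ref{lift} reproves the case we need. The proof in \cite{ADLSZ} restores the divisors in stages, with a recognition principle at each stage. It obtains (K2) from moduli of marked disks, and (K3) by locating two surfaces in the three-dimensional associahedron and following their boundary degenerations. Here Lemmas \ref{RH} and \ref{period} replace the analysis of those moduli spaces.
\end{remark}

\begin{remark}
Van de Kreeke \cite{vdK} gave another proof for the planar nil-Hecke algebra and the horizontal Hilbert scheme. It starts from the computation of \cite{ADLSZ} off the diagonal and classifies graded deformations by Hochschild cohomology. Related counts for Hecke algebras are made by degeneration or by Morse flow trees in \cite{HTY,TY,Yuan}. Choosing linear Lagrangians to make triangles explicit is an old device, see \cite{PZ}. The boundary value problem we use is classical \cite{Mus}, and the root counting in Lemma~\ref{period} is the usual argument for Chebyshev systems.
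\end{remark}

\begin{remark}
With signs included, we find that the bigon of $\beta\to\alpha$ is naturally $\eta(x_\alpha+x_\beta)$, as in the convention of \cite{KL1}. This can be rescaled to (K2) on a bipartite graph; compare \cite{KL2}. Smoothness of $Y$ forces the relevant graph to be a forest (Lemma~\ref{forest}).
\end{remark}

\section{Review of the Coulomb branch}

Put $\wt Y=Y\times_{\bfT/\bfW}\bfT$. We use the following facts from \cite[\S\S4--6]{BFN}; for their K-theoretic form see also \cite[Thm.~2.15]{BFM} and \cite{FT}. The map $\mu$ is flat, and $\wt Y$ has $\bfW$-equivariant birational fiber coordinates $\zeta_\alpha$ with two properties.
\begin{enumerate}[(C1)]
\item Away from $H_R$, the functions on $\wt Y$ have the following basis over the functions on the base, indexed by integer vectors $\lambda$:
\[
r_\lambda=\zeta^\lambda\prod_{\beta\to\alpha}(1-y_\beta/y_\alpha)^{\max(0,\lambda_\beta-\lambda_\alpha)}.
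\]
\item Near a point of $\bfT$ where the only coincidence is that of a root pair $\alpha,\beta$, they are generated by all $\zeta_\gamma^{\pm1}$ and $(\zeta_\alpha-\zeta_\beta)/(y_\alpha-y_\beta)$.
\end{enumerate}
The coordinates $u_\alpha$ are defined by
\begin{equation}\label{eq:u}
u_\alpha=\zeta_\alpha^{-1}\,
\frac{\prod_{\beta\to\alpha}(1-y_\beta/y_\alpha)\ \prod_a(1-a/y_\alpha)}{\prod_{\beta\ne\alpha}(1-y_\alpha/y_\beta)},
\end{equation}
where $a$, and $\beta$ in the denominator, have the same label as $\alpha$.

Consider a point of $\bfT$ where exactly one root or matter pair coincides, and let $\delta$ be $y_\alpha-y_\beta$ or $y_\alpha-a$ accordingly. Substituting \eqref{eq:u} in (C1) and (C2), the functions on $\wt Y$ near this point are generated by the $u_\gamma^{\pm1}$ for $\gamma$ outside the pair, together with
\begin{equation}\label{eq:charts}
\begin{array}{ll}
(u_\alpha/\delta)^{\pm1}&\text{for a black and a red point,}\\[2pt]
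u_\alpha,\ u_\beta,\ (u_\alpha u_\beta/\delta)^{\pm1}&\text{for }\beta\to\alpha,\\[2pt]
(\delta u_\alpha)^{\pm1},\ (\delta u_\beta)^{\pm1},\ u_\alpha+u_\beta&\text{for a root pair.}
\end{array}
\end{equation}
In the last case, local coordinates on $Y$ for the pair are
\begin{equation}\label{eq:rootchart}
y_\alpha+y_\beta,\qquad \delta^2,\qquad \delta^2u_\alpha u_\beta,\qquad \delta^{-1}\log(-u_\alpha/u_\beta).
\end{equation}
By flatness these charts cover $Y$ outside codimension two. One reads off from them that $\prod u_\alpha$ has divisor $H_M-H_R$, and that $\Omega=\prod d\log u_\alpha\wedge d\log y_\alpha$ extends to a holomorphic volume form on $Y$.

Let $\HH$ be the upper half plane. A holomorphic map $\HH\to\bfT/\bfW$ not contained in $H_R$ determines a branched cover $S\to\HH$, with one sheet for each black strand, and a function $y:S\to\C^*$.

\begin{lemma}\label{lift}
Suppose the map meets $H_R+H_M$ with total multiplicity at most one. Its lifts to $Y$ correspond to meromorphic functions $u$ on $S$ with no zeros or poles except:
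\begin{enumerate}
\item a simple zero on a sheet which meets a red point of its label;
\item a simple zero on exactly one of two sheets $\beta\to\alpha$, where they meet;
\item a simple pole at the ramification point, if there is one.
\end{enumerate}
\end{lemma}
\begin{proof}
Use \eqref{eq:charts}. In the first two cases $\delta$ has a simple zero on $\HH$. In the third, $\delta$ is a local coordinate on $S$, odd under the deck involution. So $u$ must have a simple pole, and then $u_\alpha+u_\beta=u(\delta)+u(-\delta)$ is automatically holomorphic.
\end{proof}

\begin{lemma}\label{forest}
If $Y$ is smooth, the vertices with $d_i>0$ span a forest.
\end{lemma}
\begin{proof}
Otherwise take a shortest unoriented cycle, with $\ell\ge2$ edges. Choose a point of $\bfT$ where one coordinate from each vertex of the cycle takes a common value, with no other coincidences. Near it $\bfT\to\bfT/\bfW$ is \'etale. The differences $\nu_e$ of $\lambda$ along the cycle range over all integer vectors with sum zero. Write $r_\lambda$, up to a unit, as $\prod_e p_e^{\max(0,\nu_e)}q_e^{\max(0,-\nu_e)}$, where $p_eq_e$ is the factor $1-y_\beta/y_\alpha$ of the edge $e$. By (C1), $Y$ is locally the product of a smooth variety with the hypersurface
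\[
\Big\{\prod_e(1-p_eq_e)^{\pm1}=1\Big\}\subset\operatorname{Spec}\C[p_eq_{e'}].
\]
This has dimension $2\ell-2$, but its tangent space at the origin has dimension $\ell^2-1>2\ell-2$.
\end{proof}

\section{Fukaya category setup and gradings}

\subsection{Wrappings and generators}\label{s:setup}

A \emph{graph} is a curve of the form $\arg=h(\log|\cdot|)$ in $\C^*$. As in \cite[\S5.3]{ADLSZ}, wrapping preserves the product form of the Lagrangians. A \emph{wrapping} $L$ of $\T_\theta$ is given by
\[
\arg y_\alpha=\theta_\alpha+g(\log|y_\alpha|),\qquad \arg u_\alpha=h(\log|u_\alpha|),
\]
with $g,h$ smooth and constant near $\pm\infty$. The stop defined by $\wcal$ lies at $u=\infty e^{i\epsilon}$ for a small $\epsilon>0$, so we require $|h(+\infty)|<\epsilon$. We also require $g(0)=0$ and $|g'|<\kappa_\theta$ on a fixed interval containing $0$ and all $\log|a|$. Here $\kappa_\theta$ is so small that no curve is dragged across a red point. Thus $L$ is contractible and avoids $H_R\cup H_M$.

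Write $L>\wt L$ if $L$ and $\wt L$ are transverse with disjoint ends, and both $g-\wt g$ and $h-\wt h$ are nondecreasing and change sign. The pairs $L>\wt L$ of wrappings of $\T_\theta$ and $\T_{\wt\theta}$ form a directed system. The morphism space $\acal(\theta,\wt\theta)$ is the colimit of $HF(L,\wt L)$ under multiplication by continuation elements.

A \emph{triangle} is a holomorphic map from $\HH$ to $Y$ taking the sides
\[
I_0=(-\infty,0),\qquad I_1=(0,1),\qquad I_2=(1,\infty)
\]
to wrappings $L_0>L_1>L_2$. It has inputs $p_1,p_2$ at $0,1$ and output $p$ at $\infty$. Composition is associative and can be computed with any such triple. The coefficient of $p$ in $p_2p_1$ vanishes if there is no triangle, broken or not, with these corners. It is the signed, weighted number of triangles if none is broken and all are regular.

A point of $L\cap\wt L$ determines a \emph{dotted diagram}. Its strand $\alpha$ is straight, starts at $\theta_\alpha$, and is displaced by $(g-\wt g)(\log|y_\alpha|)$. It carries $-(h-\wt h)(\log|u_\alpha|)/2\pi$ dots, a nonnegative integer because of the stop. By monotonicity, distinct points have distinct diagrams, and every dotted diagram occurs after enough wrapping.

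In each factor $L$ has larger slope than $\wt L$, so all generators have degree zero with respect to $\Omega$. There is therefore no differential, and the $A_\infty$ category on the $\T_\theta$ is formal. It suffices to identify the ordinary category $\acal$ with $\ccal$.

\subsection{Gradings}

For a dotted diagram, let $\sR$ and $\sM$ count the crossings of root pairs and of matter pairs. Let $\sK$ count the dots, and let $\sD_i$ be the total displacement of the strands with label $i$.

\begin{lemma}\label{gradings}
If a triangle meets $H_R$ and $H_M$ with multiplicities $r$ and $m$, then
\begin{align*}
\sR(p_1)+\sR(p_2)&=\sR(p)+r,& \sK(p_1)+\sK(p_2)&=\sK(p)+r-m,\\
\sM(p_1)+\sM(p_2)&=\sM(p)+2m,& \sD_i(p_1)+\sD_i(p_2)&=\sD_i(p).
\end{align*}
The same holds for strips, with $p_2$ omitted. The formulas for $\sR$ and $\sM$ need only a triangle in $\bfT/\bfW$.
\end{lemma}
\begin{proof}
Suppose a meromorphic function $F$ has a chosen logarithm on each wrapping, and let $2\pi iJ$ be the jump $\log_LF-\log_{\wt L}F$ at a generator. By the argument principle, the divisor of $F$ on the triangle has degree $J(p_1)+J(p_2)-J(p)$. Applying this to $\prod u_\alpha$, for which $J=-\sK$, gives the formula for $\sK$. Applying it to the product of the $y_\alpha$ with label $i$ gives the formula for $\sD_i$.

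For a pair $\alpha,\beta$ put $\xi=2-y_\alpha/y_\beta-y_\beta/y_\alpha$. The product of the $\xi$ over root pairs has divisor $H_R$, and the product over matter pairs has divisor $2H_M$. On $L$ let $\omega=\log y_\alpha-\log y_\beta$, with branches such that $0<\theta_\alpha-\theta_\beta<2\pi$. If $\re\omega=0$ then $0<\im\omega<2\pi$. So $\omega$ stays in a simply connected slit plane, on which $\xi=2-2\cosh\omega$ has a logarithm that is real at $i\pi$. This logarithm is symmetric in $\alpha,\beta$, and
\[
\log\xi=\omega-i\pi+2\log(1-e^{-\omega})\qquad\text{for }\re\omega>0.
\]
At a generator, order the pair so that $|y_\alpha|\ge|y_\beta|$. Then $\alpha$ is displaced at least as far as $\beta$, and $\omega_L-\omega_{\wt L}=2\pi iN$, where $N$ is their number of crossings. Hence $J=N$. The same computation applies with $y_\beta$ frozen at a red point, since no curve is dragged across it.
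\end{proof}

So composition preserves $(\sR,\sM,\sK)$ and the $\sD_i$, provided we set
\[
\deg\hbar=(1,0,1),\qquad\deg\eta=(0,2,-1).
\]

\section{Floer homologies away from the root divisor}

\subsection{A linear boundary value problem}

Given a real \emph{slope} function $b$ on $\R=\partial\HH$, call $\im f-b\re f$ the \emph{offset} of a function $f$.

\begin{lemma}\label{RH}
Let $b,\varphi$ be real and H\"older on each closed side, including at $\infty$. Suppose that $b$ jumps down at $0$ and at $1$, and that $b(-\infty)>b(+\infty)$. Then there is exactly one bounded holomorphic $f$ on $\HH$ with offset $\varphi$, and it is continuous at the corners.
\end{lemma}
\begin{proof}
Let $X$ be the exponential of a holomorphic function with imaginary part $\arctan b$ on $\R$. At $0$, $1$ and $\infty$ it behaves like a power of $z$, $z-1$ and $z$ respectively, with exponent in $(0,1)$. The boundary condition says that $\im(f/X)=\varphi\varpi$, where $\varpi=|X|^{-1}(1+b^2)^{-1/2}$. If $\varphi=0$, then $f/X$ extends by reflection to an entire function vanishing at $\infty$, so $f=0$. In general the solution is
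\begin{equation}\label{eq:cauchy}
f(z)=\frac{X(z)}{\pi}\int_\R\frac{\varphi(t)\varpi(t)\,dt}{t-z}.
\end{equation}
Continuity at the corners is the standard estimate for a Cauchy integral whose density has a power singularity \cite[Ch.~4]{Mus}.
\end{proof}

\subsection{Composition modulo \texorpdfstring{$\hbar$}{h}}

We first fix signs. Let $V$ be the real permutation bundle on $(\bfT/\bfW)\setminus H_R$. The functions $\log|u_\alpha|,\log|y_\alpha|$ identify the tangent bundle of each wrapping with the pullback of $V\oplus V$. The class $w_1(V)$ lifts to an integral class, the winding number of the discriminant. Hence $w_2(V\oplus V)=w_1(V)^2=0$. Fix a spin structure on $V\oplus V$ and use it on all wrappings. As they are contractible, this only fixes the signs of the generators.

\begin{lemma}\label{sign}
A strip with $r=0$ is constant. A triangle with $r=0$ and $m\le1$ is regular and has sign $+1$.
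\end{lemma}
\begin{proof}
When $r=0$ the cover $S$ is trivial. For a strip, each $\log y_\alpha$ has boundary on two planar graphs meeting once, so it is constant. Then $m=0$, and the same applies to each $\log u_\alpha$.

Along the triangle, \eqref{eq:charts} shows that $\mu$ is a submersion, with kernel framed by the vector fields $u_\alpha\partial_{u_\alpha}$. So the linearized operator is triangular, with scalar diagonal entries. Each entry is the problem of Lemma~\ref{RH}, with $b$ the slope of the relevant graphs, and is therefore invertible.

The off-diagonal entries can be scaled to zero through invertible operators. The spin structure along the boundary extends over the triangle, because the triangle avoids $H_R$. So the sign is that of a product of planar triangles with corners of degree zero and trivial spin structures. This is $+1$ \cite[\S(13b)]{Seidel}.
\end{proof}

Let $p_2*p_1$ be the dotted diagram obtained by concatenating strands and adding dots. Call the pair \emph{tight} if $\sR$ and $\sM$ add under this concatenation.

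\begin{proposition}\label{tight}
Modulo $\hbar$, we have $p_2p_1=p_2*p_1$ for a tight pair, and $p_2p_1=0$ if $\sR(p_2*p_1)<\sR(p_1)+\sR(p_2)$.
\end{proposition}
\begin{proof}
If $r=0$, each $\log y_\alpha$ is a planar triangle bounded by three graphs which meet pairwise once. By the Riemann mapping theorem there is exactly one such triangle with given inputs; it may be constant. The strands of the output are those of $p_2*p_1$, so Lemma~\ref{gradings} gives the second claim. For a tight pair, the same lemma shows that these planar triangles together avoid both divisors. By Lemma~\ref{lift}, each $\log u_\alpha$ is then a planar triangle too, and the dots add. Now apply Lemma~\ref{sign}.
\end{proof}

For a small positive isotopy there is only one generator, the identity diagram, and it is the continuation element. A product of identity diagrams has $\sR=0$, so by Proposition~\ref{tight} it is exactly the identity diagram. Hence all continuation maps are homogeneous and preserve dotted diagrams modulo $\hbar$. In particular they are injective.

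It follows that $\acal$ is graded, has no $\hbar$-torsion, and is free over $\Z[\eta]$ on the dotted diagrams modulo $\hbar$. Since $\sR\ge0$ and $\sR(\hbar)=1$, we conclude:

\begin{corollary}\label{basis}
Any homogeneous lifts of the dotted diagrams form a basis of $\acal(\theta,\wt\theta)$ over $\Z[\hbar,\eta]$.
\end{corollary}

\begin{lemma}\label{rigid}
Let $E$ be a homogeneous morphism of $\acal$ which is divisible by $\hbar$.
\begin{enumerate}[(i)]
\item If $\sR(E)=0$, then $E=0$.
\item If $\sK(E)=0$ and $\sM(E)\le1$, then $E=0$.
\item Suppose $\sR(E)=1$. If $B$ is an undotted diagram with $\sR(B)=0$, and with the same ends and the same $\sD_i$ as $E$, then $E\in\hbar B\cdot\Z[\eta,x_\alpha]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $E$ in terms $\hbar^r\eta^mp$ with $r\ge1$. In (i) we would have $\sR(p)<0$. In (ii) we would have $m=0$ and $\sK(p)=-r<0$. In (iii) we have $\sR(p)=0$. The strands of each label then preserve order on the universal cover of the circle, so they are determined by $\sD_i$.
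\end{proof}

By (i) and (ii), diagrams with $\sR=0$ and single undotted crossings have unique homogeneous lifts. We give the lifts the same names, as we already did in (iii). By (i), Proposition~\ref{tight} holds exactly for tight products with $\sR=0$. So dots commute, dots slide along any diagram $B$ with $\sR(B)=0$, and diagrams without crossings are isomorphisms.

\subsection{KLRW relations from spirals, I: matter divisor}

From now on we compute with triples for which
\[
g_j(\rho)=s_j\rho,\qquad h_j(\rho)=s_j\rho,\qquad (s_0,s_1,s_2)=(s,0,-s),
\]
on intervals that we call \emph{windows}. For small $s>0$ this is allowed, with an arbitrarily long window for $g_j$ and with a window $[-C,2]$ for $h_j$, where $C$ is as large as we like. Inside the windows the curves are logarithmic spirals, and we take offsets with respect to $b=s_j$ on $I_j$. In this case
\[
X=e^{-i\pi\gamma}z^\gamma(z-1)^\gamma,\qquad \gamma=\tfrac1\pi\arctan s\in(0,\tfrac12).
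\]

\begin{proposition}\label{matter}
In $\acal$, the bigon of $\alpha$ with a red strand of its label is $\eta x_\alpha$. The bigon of $\beta\to\alpha$ is $\eta(x_\alpha+x_\beta)$.
\end{proposition}
\begin{proof}
Here $r=0$, so the projection to $\bfT/\bfW$ is the unique product of planar triangles. It meets $H_M$ once, at a point $z_0$ which depends only on the $g_j$. By Lemma~\ref{lift} we must choose a black strand of the pair on which $u$ vanishes at $z_0$. The argument principle puts the output dot on that strand, and on every other strand $\log u$ is a planar triangle. By Lemma~\ref{sign}, it remains to show that each choice gives exactly one $u$.

For complete spirals, write $u=e^f\,\frac{z-z_0}{z-\bar z_0}$. The conditions say that the offset of $f$ is a continuous branch of $-\arg\frac{t-z_0}{t-\bar z_0}$ on $\R$. Lemma~\ref{RH} gives a solution. At the corners $|u|\le1$, so $|u|\le1$ everywhere by the argument principle. For large $C$ the boundary of $u$ therefore lies in the window, and $u$ solves the actual problem.

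Let $u'$ be any other solution, and let $G=\log(u'/u)$ with $G(0)=0$. Then $\im G=b\re G$ on $I_j$, where $b$ is the average of $h_j'$ between $\log|u|$ and $\log|u'|$. At the ends of $I_j$ this average equals $s_j$. So $G=0$ by Lemma~\ref{RH}.
\end{proof}

\section{Floer homologies across the root divisor}

\subsection{The period map}

For $z_0\in\HH$, let $S_0\to\HH$ be the double cover
\[
w^2=Q(z):=(z-z_0)(z-\bar z_0).
\]
It is a disk whose boundary consists of two lifts of $\R$, the \emph{positive} lift $w=|t-z_0|$ and its negative. With $X$ and $\varpi$ as for spirals, define
\[
n_j(z_0)=\int_{I_j}\frac{\varpi(t)\,dt}{|t-z_0|}>0,\qquad j=0,1,2.
\]

\begin{lemma}\label{odd}
Let $A\in\R^3$. There is a bounded odd holomorphic function on $S_0$ with offset $A_j$ along the positive lift of $I_j$ if and only if $\sum A_jn_j(z_0)=0$. It is then unique.
\end{lemma}
\begin{proof}
Such a function has the form $wF$, where $F$ is holomorphic and bounded on $\HH$, has offset $\varphi=A_j/|t-z_0|$, and has $zF$ bounded. So $F$ is given by \eqref{eq:cauchy}. Since $\frac z{t-z}=\frac t{t-z}-1$, we have
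\[
zF=F_1-\frac X\pi\int_\R\varphi\varpi\,dt,
\]
where $F_1$ is the bounded function with offset $t\varphi$. As $X$ is unbounded, $zF$ is bounded exactly when the integral vanishes.
\end{proof}

\begin{lemma}\label{period}
The map $z_0\mapsto[n_0:n_1:n_2]$ is a diffeomorphism from $\HH$ onto the open simplex of positive rays in $\R^3$.
\end{lemma}
\begin{proof}
Suppose $n(z_0)=\tau n(z_0')$. Then $|t-z_0|^{-1}-\tau|t-z_0'|^{-1}$ has a zero in each of the three sides. So the quadratic $|t-z_0'|^2-\tau^2|t-z_0|^2$ has three roots, which forces $\tau=1$ and $z_0=z_0'$. Similarly, if a first variation of $z_0$ gives $\dot n=\tau n$, then $\frac12\dot Q+\tau Q$ has three roots. Since $\deg\dot Q\le1$, this forces $\dot Q=0$. Thus the map is injective and a local diffeomorphism.

It is also proper. If $z_0$ tends to a point of $\R$, then $\sum n_j\to\infty$ by Fatou's lemma, while $n_j$ stays bounded for a side whose closure misses that point. If $z_0\to\infty$, then $|z_0|n_1$ stays bounded, while $|z_0|\sum n_j\to\infty$ because $\int\varpi=\infty$. So the map is onto.
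\end{proof}

\subsection{Confinement to the windows}

The next lemma lets us replace the wrappings by complete spirals.

\begin{lemma}\label{confine}
Let $u$ be meromorphic on $S_0$, with a simple pole at the ramification point and no other zeros or poles. Suppose that for each $j$, both sides over $I_j$ map to the same graph. If $e^{-C}\le|u|\le1$ at the corners, then $e^{-C}\le|u|<6$ on $\partial S_0$.
\end{lemma}
\begin{proof}
Each side can be homotoped, within its graph and fixing its ends, into the annulus $e^{-C}\le|u|\le1$. By the argument principle, $u$ takes no value in $\{|u|<e^{-C}\}$. It takes each value in $U=\{|u|>1\}\cup\{\infty\}$ outside $u(\partial S_0)$ exactly once.

Let $E$ be the part of $\partial S_0$ mapping to $U$. If both sides over $I_j$ met $E$, they would both run outward through a common regular value. The values just to the left of the graph would then be taken twice. So $E$ is disjoint from its image under the deck involution, and its harmonic measure from the ramification point is at most $\frac12$.

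No interior point maps to $\Sigma=u(E)$, since nearby values would again be taken twice. Hence $u^{-1}$ is holomorphic on $U\setminus\Sigma$ and tends to $E$ along $\Sigma$. By the maximum principle, the harmonic measure of $\Sigma$ from $\infty$ in $U\setminus\Sigma$ is at most $\frac12$.

If $\Sigma$ reaches radius $\Lambda$, it meets every circle of radius between $1$ and $\Lambda$. Beurling's projection theorem \cite[Thm.~3-6]{Ahlfors} says that its harmonic measure is then at least that of the radial slit $[1,\Lambda]$, namely $1-\frac4\pi\arctan\Lambda^{-1/2}$. So $\Lambda\le\cot^2(\pi/8)<6$.
\end{proof}

\subsection{KLRW relations from spirals, II: root divisor}

\begin{proposition}\label{root}
If $\partial$ is the crossing of a root pair, then $\partial x_1-x_2\partial=\pm\hbar$ in $\acal$.
\end{proposition}
\begin{proof}
Moving points without crossings gives isomorphisms. So we may compute with three objects which differ only in the positions $\vartheta\pm\sigma_j$ of the pair, where the $\sigma_j$ are small and positive and
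\[
\sigma_0<\sigma_2 .
\]
Choose the windows to contain all corners that occur. Both products equal the same dotted crossing in $HF(L_0,L_2)$, plus a multiple of $\hbar$ times the identity diagram, by Proposition~\ref{tight} and Lemma~\ref{rigid}(iii). We count the triangles with identity output. They have $r=1$ and $m=0$.

\emph{The linear problem.} The cover $S$ consists of some $S_0$, carrying the two crossing strands, and trivial sheets. On each trivial sheet, $\log y$ and $\log u$ are the unique planar triangles. On $S_0$, the function $|y|$ stays between its corner values by the argument principle, and Lemma~\ref{confine} applies to $u$. Both bounds hold for complete spirals as well as for the actual curves, and $\log6<2$. So the two problems have the same solutions, and we use spirals.

Let the positive lift follow the dotted strand. The offset of $\log y$ is the position of the strand. So the odd part of $\log y$ has offsets $A$ as in the table below.

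For $u$, put $v=w/(z-\bar z_0)$. This odd function has a simple zero at the ramification point and modulus one on the boundary, so $f=\log(vu)$ is bounded and holomorphic. The offset of $f$ agrees with $\arg v$ modulo $2\pi$. It drops by $2\pi$ at the dotted corner and is continuous at the other five corners. Hence the odd part of $f$ has offset $\pi/2$ before the dotted corner and $-\pi/2$ after it. These are the offsets $A'$ in the table.
\[
\begin{array}{c|c|c}
\text{product}&A&\frac2\pi A'\\ \hline
\partial x_1&(-\sigma_0,-\sigma_1,\sigma_2)&(1,-1,-1)\\
x_2\partial&(-\sigma_0,\sigma_1,\sigma_2)&(1,1,-1)
\end{array}
\]
For every $z_0$, the even parts of $\log y$ and $f$ exist uniquely by Lemma~\ref{RH}. Conversely, any solution on $S_0$, together with the planar triangles on the other sheets, gives a triangle in $\bfT/\bfW$. It has $r=1$ and $m=0$ by Lemma~\ref{gradings}, and $u$ lifts it to $Y$ by Lemma~\ref{lift}. So by Lemma~\ref{odd}, the triangles correspond to the points $z_0$ with
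\[
A\cdot n(z_0)=A'\cdot n(z_0)=0.
\]

\emph{The count.} For $\partial x_1$ these equations are
\[
n_0=n_1+n_2,\qquad(\sigma_0+\sigma_1)n_1=(\sigma_2-\sigma_0)n_2 .
\]
They have exactly one positive ray of solutions. By Lemma~\ref{period} there is exactly one triangle. For $x_2\partial$ they are
\[
n_0+n_1=n_2,\qquad\sigma_0n_0=\sigma_1n_1+\sigma_2n_2 .
\]
The first gives $n_0<n_2$, which contradicts the second. So there is no triangle.

\emph{Regularity.} The index is zero, so we must show that a holomorphic first variation of our triangle vanishes. It moves $z_0$ by some $\dot z_0$. Write the two odd parts as $wF$. By \eqref{eq:rootchart}, the variations of both functions $F$ are holomorphic at $z_0$. The proof of Lemma~\ref{odd}, applied to these variations, gives $A\cdot\dot n=A'\cdot\dot n=0$. So $\dot n$ is proportional to $n$, and $\dot z_0=0$ by Lemma~\ref{period}. The variations of $\log y$ and $\log u$ are then bounded holomorphic functions on $S$ with zero offset. They vanish by the uniqueness in Lemmas \ref{RH} and \ref{odd}.

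\emph{No breaking.} By Lemma~\ref{sign}, a broken triangle would contain a strip with $r=1$ and $m=0$. By Lemma~\ref{gradings} the input of this strip has both a crossing and a dot. So the strip runs from the dotted crossing to the identity in $L_0\cap L_2$. The analysis above applies to it with $I_1$ collapsed to a point and $X=e^{-i\pi\gamma}z^{2\gamma}$. It gives $n_0=n_2$ and $\sigma_0n_0=\sigma_2n_2$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Only algebra remains.

\emph{Dots and root crossings.} Let $\partial$ be the crossing of a root pair $1,2$, and let $\alpha\mapsto\bar\alpha$ exchange $1$ and $2$. By Proposition~\ref{tight} and Lemma~\ref{rigid}(iii),
\[
\partial x_\alpha-x_{\bar\alpha}\partial=c_\alpha\hbar,\qquad c_\alpha\in\Z .
\]
Expanding both sides of $\partial x_\alpha x_1=\partial x_1x_\alpha$ gives $c_\alpha(x_1-x_2)=c_1(x_\alpha-x_{\bar\alpha})$. So $c_2=-c_1$, and the other $c_\alpha$ vanish. Moreover $c_1=\pm1$ by Proposition~\ref{root}.

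Let $\partial'$ be another root crossing with the same label $i$, at any object. Choose an undotted diagram $B$ with $\sR(B)=0$ which carries the first pair to the second. No point lies between the two points of either pair, so $\partial'B$ and $B\partial$ are tight with the same concatenation. Their difference lies in $\hbar B\cdot\Z[\eta,x_\alpha]$. It has $\sM=\sM(B)$, which excludes $\eta$, and $\sK=0$, which then forces it to vanish:
\begin{equation}\label{eq:slide}
\partial'B=B\partial .
\end{equation}
Sliding a dot through \eqref{eq:slide} shows that $\partial$ and $\partial'$ have the same constant $c_1$. Call it $c(i)$.

\emph{Normalization.} By Lemma~\ref{forest}, choose signs $e_i$ which are opposite on adjacent vertices with $d_i>0$. For each label $i$, multiply its dots by $e_i$ and its root crossings by $e_ic(i)$. Also multiply by $e_i$ each crossing in which a black strand $\alpha$ with label $i$ passes, from left to right, a strand $\beta\to\alpha$ or a red strand with label $i$. Now (K3) holds, and Proposition~\ref{matter} becomes (K2). The two sides of an isotopy, a dot slide or a triple point move acquire the same sign.

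\emph{The other relations.} By Proposition~\ref{tight}, all relations not yet treated hold modulo $\hbar$. Those without a root crossing hold exactly by Lemma~\ref{rigid}(i). Those with no dot and at most one matter crossing hold exactly by Lemma~\ref{rigid}(ii); this includes (K1) and the commutation of $\partial$ with distant crossings. What remains are the triple point moves with one root crossing and two matter crossings. If the root pair is adjacent at the bottom, the move is \eqref{eq:slide}.

Otherwise we are in the situation of (K4). Number the strands $1,2,3$ from the left, and let $E$ be the difference of the two diagrams. By Lemma~\ref{rigid}(iii), $E$ is a polynomial in $\hbar$, $\eta$ and the dots, so it commutes with dots. Slide $x_1$ up through both diagrams using (K3). This gives
\[
E\,(x_1-x_3)=Ex_1-x_3E=\hbar\,(b_{12}-b_{23}),
\]
where $b_{12}$ and $b_{23}$ are the bigons of the indicated strands. By (K2), $b_{12}-b_{23}=\pm\eta(x_1-x_3)$, with the sign prescribed in (K4). Cancelling $x_1-x_3$ gives (K4). We have constructed a functor $\ccal\to\acal$.

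\emph{Full faithfulness.} For each dotted diagram, choose a representative in $\ccal$ with the fewest crossings and with its dots at the bottom. These span $\ccal$ by the usual straightening argument \cite{KL1,Webster}: modulo diagrams with fewer crossings, dots slide freely, all triple point moves hold, and diagrams with a bigon vanish. By Proposition~\ref{tight}, their images are homogeneous lifts of the dotted diagrams, up to sign. These form a basis of $\acal$ by Corollary~\ref{basis}. A linear map which takes a spanning family to a basis is an isomorphism. \qed

\begin{thebibliography}{99}

\bibitem{Aganagic} M.~Aganagic. Knot categorification from mirror symmetry, part II: Lagrangians. arXiv:2105.06039.

\bibitem{ADLSZ} M.~Aganagic, I.~Danilenko, Y.~Li, V.~Shende, and P.~Zhou. Quiver Hecke algebras from Floer homology in Coulomb branches. arXiv:2406.04258.

\bibitem{Ahlfors} L.~Ahlfors. \emph{Conformal invariants: topics in geometric function theory}. McGraw-Hill, 1973.

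\bibitem{BFM} R.~Bezrukavnikov, M.~Finkelberg, and I.~Mirkovi\'c. Equivariant homology and K-theory of affine Grassmannians and Toda lattices. \emph{Compos. Math.} 141 (2005), 746--768.

\bibitem{BFN} A.~Braverman, M.~Finkelberg, and H.~Nakajima. Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II. \emph{Adv. Theor. Math. Phys.} 22 (2018), 1071--1147.

\bibitem{FT} M.~Finkelberg and A.~Tsymbaliuk. Multiplicative slices, relativistic Toda and shifted quantum affine algebras. In \emph{Representations and nilpotent orbits of Lie algebraic systems}, 133--304. Springer, 2019.

\bibitem{HTY} K.~Honda, Y.~Tian, and T.~Yuan. Higher-dimensional Heegaard Floer homology and Hecke algebras. arXiv:2202.05593.

\bibitem{KL1} M.~Khovanov and A.~Lauda. A diagrammatic approach to categorification of quantum groups I. \emph{Represent. Theory} 13 (2009), 309--347.

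\bibitem{KL2} M.~Khovanov and A.~Lauda. A diagrammatic approach to categorification of quantum groups II. \emph{Trans. Amer. Math. Soc.} 363 (2011), 2685--2700.

\bibitem{vdK} J.~van de Kreeke. Fukaya categories of Coulomb branches as unique deformations. arXiv:2607.00146.

\bibitem{Lipshitz} R.~Lipshitz. A cylindrical reformulation of Heegaard Floer homology. \emph{Geom. Topol.} 10 (2006), 955--1096.

\bibitem{Mus} N.~I.~Muskhelishvili. \emph{Singular integral equations}. Noordhoff, 1953.

\bibitem{PZ} A.~Polishchuk and E.~Zaslow. Categorical mirror symmetry: the elliptic curve. \emph{Adv. Theor. Math. Phys.} 2 (1998), 443--470.

\bibitem{Rouquier} R.~Rouquier. 2-Kac-Moody algebras. arXiv:0812.5023.

\bibitem{Seidel} P.~Seidel. \emph{Fukaya categories and Picard--Lefschetz theory}. European Mathematical Society, 2008.

\bibitem{TY} Y.~Tian and T.~Yuan. An example of higher-dimensional Heegaard Floer homology. arXiv:2212.10187.

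\bibitem{Webster} B.~Webster. Coherent sheaves and quantum Coulomb branches II: quiver gauge theories and knot homology. arXiv:2211.02099.

\bibitem{Yuan} T.~Yuan. Folded Morse flow trees. arXiv:2309.05976.

\end{thebibliography}

\end{document}
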